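\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\End}{{\rm End}}
\newcommand{\md}{\mbox{\rm -mod}}
\newcommand{\gr}{\mbox{\rm -grmod}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Non-vanishing in the singularity category]{Non-vanishing in the singularity category of a noetherian ring}
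\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-vanishing theorem of Chen, Li, Zhang and Zhao from virtually periodic objects to generically periodic objects, and prove that the latter exist over every noetherian PI ring with nonzero singularity category. Such a ring therefore has a finitely generated module with nonzero stable self-extensions in every integer degree. The singularity category of a left noetherian PI ring has no nonzero silting subcategory. Both statements fail for general noetherian rings: the graded singularity category of any finite dimensional graded algebra, and in particular the bounded derived category of any finite dimensional algebra of finite global dimension, is the singularity category of a simple noetherian domain of Krull dimension one.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category $\Dsg(\Lambda)$ of a left noetherian ring $\Lambda$, introduced in \cite{Buc, Orl}, records the behaviour of projective resolutions in high degrees. It is nonzero precisely when some finitely generated module has infinite projective dimension. We ask whether there is then a finitely generated module $M$ satisfying
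\begin{align}\label{equ:nv}
\Hom_{\Dsg(\Lambda)}(M,\Sigma^n(M))\neq 0 \quad \mbox{for every integer } n.
\end{align}
Such a module prevents $\Dsg(\Lambda)$ from having a silting subcategory.

Two basic cases are known. Avramov and Veliche \cite[Theorem~6.5]{AV} prove (\ref{equ:nv}) for the residue field of a non-regular commutative noetherian local ring. Chen, Li, Zhang and Zhao \cite[Theorem~2.8]{CLZZ} prove a non-vanishing theorem for virtually periodic objects, which gives (\ref{equ:nv}) for the top of a left artinian ring of infinite global dimension. The resulting absence of silting subcategories extends \cite[Theorem~1]{AHMW}. Neither theorem contains the other. The module $M$ has to be chosen with care even over a finite dimensional algebra: Xi and Zhang \cite{XZ} disprove the Singular Presilting Conjecture of \cite{CHQW}, and a counterexample to the Auslander-Reiten Conjecture is announced in \cite{OAI}.

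We call an object \emph{generically periodic} if it becomes virtually periodic in a suitable Verdier quotient; see Definition~\ref{defn:gp}. The non-vanishing theorem extends to these objects; see Theorem~\ref{thm:gp}. A first application contains both known cases and covers Noether algebras; see Proposition~\ref{prop:central}.

Our first main result is Theorem~\ref{thm:PI}: \emph{over any noetherian ring with a polynomial identity and nonzero singularity category, some finite direct sum $M$ of prime factor rings is generically $1$-periodic, and so satisfies (\ref{equ:nv}).} Nothing is assumed on the center, the Krull dimension or the singular locus. For the absence of silting subcategories, it suffices that the PI ring be left noetherian; see Corollary~\ref{cor:silt}.

Our second main result, Theorem~\ref{thm:real}, shows that the polynomial identity cannot be dropped: \emph{over any field, the graded singularity category of any finite dimensional graded algebra is the ungraded singularity category of a simple noetherian domain of Krull dimension one.} In particular, $\Db(A\md)$ is the singularity category of an Iwanaga-Gorenstein domain whenever $A$ is a finite dimensional algebra of finite global dimension; see Corollary~\ref{cor:real}. So the question has a negative answer in general, and the singularity category of a noetherian ring may have a nonzero tilting object. A variant gives counterexamples among fully bounded noetherian rings, a standard class containing the noetherian PI rings.

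Modules are left modules unless stated otherwise, and a noetherian ring is noetherian on both sides. We write $\Lambda\md$ for the category of finitely generated modules and $\Sigma$ for suspension. Our general references are \cite{Hap, KS} for triangulated categories and \cite{MR} for noetherian rings.

\section{Generically periodic objects}

Let $\A$ be an abelian category with enough projective objects. An object of $\Db(\A)$ is \emph{perfect} if it is isomorphic to a bounded complex of projectives, and $\Dsg(\A)$ is the Verdier quotient of $\Db(\A)$ by the perfect objects. We write $\Dsg(\Lambda)=\Dsg(\Lambda\md)$. The syzygy $\Omega(M)$ of $M\in\A$ is isomorphic to $\Sigma^{-1}(M)$ in $\Dsg(\A)$. By truncating a projective resolution, one finds for each $X\in\Db(\A)$ and each large $n$ a morphism $X\rightarrow\Sigma^n(M_n)$ with perfect cone and $M_n\in\A$.

For an object $M$ of a triangulated category $\T$, let $\langle M\rangle_\T$ be the smallest full subcategory containing $M$ and closed under extensions and direct summands. It need not be closed under $\Sigma^{\pm1}$.

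\begin{defn}\label{defn:gp}
Let $d\geq1$. An object $M$ of $\T$ is \emph{generically $d$-periodic} if there is a thick subcategory $\N$ of $\T$ with the following properties.
\begin{enumerate}
\item[(G1)] The object $M$ does not lie in $\N$.
\item[(G2)] For each $f\colon X\rightarrow M$ with $X\in\N$, there is an endomorphism $s$ of $M$ with cone in $\N$ such that $sf=0$.
\item[(G3)] The object $\Sigma^{-d}(M)$ lies in $\langle M\rangle_{\T/\N}$.
\end{enumerate}
\end{defn}

\begin{exm}
Following \cite[Definition~2.1]{CLZZ}, an object $M\in\A$ of infinite projective dimension is \emph{virtually $d$-periodic} if $\Omega^d(M)$ can be built in $\A$ from $M$ and the projectives by extensions and direct summands. Such an object is generically $d$-periodic in $\Dsg(\A)$, with $\N=0$.
\end{exm}

Thus the next result contains \cite[Theorem~2.8]{CLZZ}. The first paragraph of its proof is the argument given there.

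\begin{thm}\label{thm:gp}
If $M$ is generically $d$-periodic in $\T$, then $\Hom_\T(M,\Sigma^{nd}(M))\neq0$ for every integer $n$.
\end{thm}

\begin{proof}
We first work in $\T/\N$, where $M\neq0$. Let $n\geq0$. By (G3) and induction, $M'=\Sigma^{-nd}(M)$ lies in $\langle M\rangle_{\T/\N}$. If either $\Hom(M',-)$ or $\Hom(-,M')$ vanished on $M$, it would vanish on $\langle M\rangle_{\T/\N}$ and hence on $M'$, which is absurd. So the assertion holds in $\T/\N$.

Now let $n$ be any integer. Write a nonzero morphism $\Sigma^{-nd}(M)\rightarrow M$ of $\T/\N$ as $u^{-1}g$, where $g\colon\Sigma^{-nd}(M)\rightarrow Y$ is in $\T$ and $X\xrightarrow{f}M\xrightarrow{u}Y\rightarrow\Sigma(X)$ is an exact triangle with $X\in\N$. Take $s$ as in (G2). Then $s=vu$ for some $v\colon Y\rightarrow M$. The image of $vg$ in $\T/\N$ is $su^{-1}g$, which is nonzero since $s$ is invertible there. Hence $vg\neq0$.
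\end{proof}

The next lemma is a version of the familiar fact that higher Koszul homology is pro-zero.

\begin{lem}\label{lem:central}
Let $B$ be a left noetherian ring, and let $x_1,\dots,x_r$ be central elements lying in an ideal $\mathfrak b$. There are $n_1,\dots,n_r\geq1$ such that the projection $B/(x_1^{n_1},\dots,x_r^{n_r})\rightarrow B/\mathfrak b$ is zero in $\Dsg(B)$.
\end{lem}

\begin{proof}
The projection $B\rightarrow B/\mathfrak b$ is zero in $\Dsg(B)$. By induction on $r$, it suffices to prove the following: if $f\colon W\rightarrow Y$ in $B\md$ is zero in $\Dsg(B)$, and $x$ is central with $xY=0$, then one of the induced maps $f_n\colon W/x^nW\rightarrow Y$ is zero in $\Dsg(B)$.

Choose $m\geq1$ such that $x^m$ and $x^{m+1}$ have the same kernel on $W$. Then $x$ is injective on $U=x^mW$. Since $f$ vanishes in $\Dsg(B)$, we have $f_m=g\delta$ there, where $\delta\colon W/U\rightarrow\Sigma(U)$ is the connecting morphism and $g\colon\Sigma(U)\rightarrow Y$. By naturality of connecting morphisms, $f_{m+1}$ factors through $g\circ\Sigma(\iota)$, where $\iota\colon xU\rightarrow U$ is the inclusion. Under the isomorphism $U\simeq xU$, the map $\iota$ becomes $x\cdot{\rm id}_U$. The center of $B$ acts naturally on $\Dsg(B)$, so $g\circ\Sigma(x\cdot{\rm id}_U)=(x\cdot{\rm id}_Y)\circ g=0$. Thus $f_{m+1}$ vanishes.
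\end{proof}

\begin{prop}\label{prop:central}
Let $\Lambda$ be left noetherian, and let $\mathfrak a$ be an ideal generated by central elements such that $\Lambda/\mathfrak a$ is left artinian. Let $S$ be the quotient of $\Lambda/\mathfrak a$ by its Jacobson radical. If $S$ has infinite projective dimension over $\Lambda$, then $S$ is generically $1$-periodic in $\Dsg(\Lambda)$, and satisfies (\ref{equ:nv}).
\end{prop}

\begin{proof}
Lemma~\ref{lem:central} gives an ideal $I\subseteq\mathfrak a$, containing a power of $\mathfrak a$, such that $\pi\colon\Lambda/I\rightarrow S$ vanishes in $\Dsg(\Lambda)$. So $\Sigma^{-1}(S)$ is a direct summand of ${\rm Ker}\,\pi$ in $\Dsg(\Lambda)$. This kernel has finite length, and its composition factors are summands of $S$. Hence we may take $\N=0$.
\end{proof}

\begin{exm}
For $\mathfrak a=0$ we recover the left artinian case. If $\Lambda$ is a module-finite algebra over a commutative noetherian ring $R$, we may take $\mathfrak a=\mathfrak m\Lambda$ for any maximal ideal $\mathfrak m$ of $R$. For $\Lambda=R$ local and non-regular, this gives the non-vanishing of \cite{AV} for the residue field $k$.

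If moreover ${\rm depth}\,R\geq2$, then $k$ is not virtually $d$-periodic for any $d$. Indeed, since $\Ext^1_R(k,R)=0$, the direct sums of a free module and a module of finite length are closed under extensions and summands, and $\Omega^d(k)$ is not of this form.
\end{exm}

\section{Rings with a polynomial identity}

In this section, $\Lambda$ is a left noetherian PI ring. We first exclude silting subcategories. For noetherian $\Lambda$, we then construct a generically $1$-periodic module.

For a prime ideal $\p$, let $S_\p$ be the set of nonzero central elements of $B=\Lambda/\p$. They are non-zero-divisors. The words \emph{torsion} and \emph{torsion-free} will refer to $S_\p$. We use two classical results.
\begin{enumerate}
\item[(P1)] (Posner) The ring $\kappa(\p)=S_\p^{-1}B$ is simple artinian; see \cite[13.6.5]{MR}.
\item[(P2)] (Artin-Procesi) For some $c\in S_\p$, and then for all its multiples in $S_\p$, the ring $B[c^{-1}]$ is an Azumaya algebra. In particular, its ideals are generated by central elements; see \cite[Section~13.7]{MR}.
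\end{enumerate}
Let $W\in B\md$. By (P1), $S_\p^{-1}W^m$ is free over $\kappa(\p)$ for some $m\geq1$. Clearing denominators, we find that $c\cdot{\rm id}_W$ factors through a free $B$-module for some $c\in S_\p$. We also find an exact sequence
\begin{align}\label{equ:gen}
0\longrightarrow B^r\longrightarrow W^m\longrightarrow W'\longrightarrow0
\end{align}
in which $W'$ is killed by an element of $S_\p$.

\subsection{Silting subcategories}

\begin{prop}\label{prop:left}
For each nonzero object $X$ of $\Dsg(\Lambda)$, there is a prime ideal $\p$ such that $\Hom_{\Dsg(\Lambda)}(X,\Sigma^n(\Lambda/\p))\neq0$ for infinitely many $n>0$.
\end{prop}

\begin{proof}
Put $H^n=\Hom_{\Dsg(\Lambda)}(X,\Sigma^n(-))$. Call an ideal $I$ \emph{good} if, for all large $n$, the functor $H^n$ vanishes on the whole of $(\Lambda/I)\md$. The zero ideal is not good, because $X$ is the $n$-th suspension of a module for each large $n$. Let $\p$ be maximal among the ideals that are not good. An ideal containing a product of two good ideals is good, so $\p$ is prime. Put $B=\Lambda/\p$.

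Suppose that $H^n(B)=0$ for all $n\geq n_0$. Take $W\in B\md$ and $c\in S_\p$ such that $c\cdot{\rm id}_W$ factors through a projective $B$-module. For $i\geq1$, let $U_i$ be an $i$-th syzygy of $W$ over $B$. Then $c\cdot{\rm id}_{U_i}$ is injective, and it also factors through a projective $B$-module. For $n\geq n_0$, the long exact sequences therefore give injections
$$H^n(W)\hookrightarrow H^{n+i}(U_i)\hookrightarrow H^{n+i}(U_i/cU_i).$$
The preimage of $cB$ in $\Lambda$ is good, so the last group is zero for large $i$. Thus $H^n(W)=0$ for all $W$ and all $n\geq n_0$, contrary to the choice of $\p$.
\end{proof}

A subcategory $\mathcal M$ of $\T$ is \emph{silting} if it generates $\T$ as a thick subcategory and $\Hom_\T(\mathcal M,\Sigma^n\mathcal M)=0$ for $n>0$. If one exists, then any two objects $X,Y$ satisfy $\Hom_\T(X,\Sigma^n(Y))=0$ for large $n$; see \cite[Proposition~2.4]{AI}. This gives the following consequence.

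\begin{cor}\label{cor:silt}
If $\Lambda$ is a left noetherian PI ring with $\Dsg(\Lambda)\neq0$, then $\Dsg(\Lambda)$ has no silting subcategory. \hfill$\square$
\end{cor}

\subsection{Non-vanishing in every degree}

For the rest of this section, $\Lambda$ is a noetherian PI ring. We write $\dim$ for the ordinal-valued Krull dimension of a finitely generated module \cite[Chapter~6]{MR}. The dimension of an extension is the larger of the dimensions of its end terms, and $\dim B/cB<\dim B$ for $B=\Lambda/\p$ and $c\in S_\p$. By (\ref{equ:gen}), a module $W\in B\md$ is torsion if and only if $\dim W<\dim B$.

A $\Lambda$-bimodule is called \emph{finite} if it is finitely generated on each side. Noetherian PI rings are fully bounded, so the following symmetry holds; see \cite{Jat} and \cite[6.4.13 and 13.6.6]{MR}.
\begin{enumerate}
\item[(P3)] (Jategaonkar) The left and right dimensions of a finite bimodule are equal.
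\end{enumerate}

\begin{lem}\label{lem:dev}
Let $\X\subseteq\Lambda\md$ contain $0$ and be closed under extensions and summands, and let $Y\in\Lambda\md$ lie outside $\X$. Then there is a prime $\q$ with $\dim\Lambda/\q\leq\dim Y$ such that $\Lambda/\q\notin\X$, while $\X$ contains all modules of dimension less than $\dim\Lambda/\q$.
\end{lem}

\begin{proof}
We may assume that $Y$ has minimal dimension among the modules outside $\X$. In any nonzero module, a nonzero submodule with maximal annihilator is torsion-free over a prime factor ring. So $Y$ has a finite filtration with factors of this kind. One factor $W$, torsion-free over $\Lambda/\q$ say, lies outside $\X$. Then $\dim\Lambda/\q=\dim W=\dim Y$. In (\ref{equ:gen}) we have $W'\in\X$ by minimality, whence $\Lambda/\q\notin\X$.
\end{proof}

\begin{lem}\label{lem:tor}
Let $\p$ be prime and $Y\in\Lambda\md$ with $\dim Y<\dim\Lambda/\p$. Then $\Tor^\Lambda_i(\kappa(\p),Y)=0=\Ext^i_\Lambda(Y,Z)$ for all $i\geq 0$ and all $\kappa(\p)$-modules $Z$. The analogous statement holds for right modules.
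\end{lem}

\begin{proof}
For the vanishing of Tor, Lemma~\ref{lem:dev} allows us to assume $Y=\Lambda/\q$. The bimodule $T=\Tor_i^\Lambda(\Lambda/\p,\Lambda/\q)$ is finite, as one sees by resolving either argument. Its right dimension is at most $\dim\Lambda/\q$. By (P3), it is a torsion left $\Lambda/\p$-module. Hence $\Tor_i^\Lambda(\kappa(\p),\Lambda/\q)=S_\p^{-1}T=0$.

If $F$ is a projective resolution of $Y$, then $\kappa(\p)\otimes_\Lambda F$ is acyclic, and thus contractible by (P1). Applying $\Hom_{\kappa(\p)}(-,Z)$ gives the vanishing of Ext.
\end{proof}

\begin{lem}\label{lem:ext}
For $Y\in\Lambda\md$ and a finite bimodule $N$, the right module $\Ext^j_\Lambda(Y,N)$ is finitely generated of dimension at most $\dim Y$.
\end{lem}

\begin{proof}
It is a subquotient of a finite direct sum of copies of $N$, so it is finitely generated of dimension at most $\dim N$. Fix $Y$ and $j$, and suppose that $N$ is a counterexample of minimal dimension. Then $\dim N>\dim Y$.

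In a nonzero finite bimodule, choose a nonzero sub-bimodule with maximal left annihilator, and inside it one with maximal right annihilator. The result is torsion-free over a prime factor ring on each side. So $N$ has a finite filtration by such bimodules, and one of the factors is again a counterexample. We may thus assume that $N$ is torsion-free over $\Lambda/\p'$ on the left and over $\Lambda/\p''$ on the right. By (P3), both rings have dimension $\dim N$.

The localization $\widetilde N=NS_{\p''}^{-1}$ has finite length as a right $\kappa(\p'')$-module. Each element of $S_{\p'}$ acts on it injectively, hence bijectively. So $\widetilde N$ is a left $\kappa(\p')$-module, and Lemma~\ref{lem:tor} gives
$$\Ext^j_\Lambda(Y,N)S_{\p''}^{-1}=\Ext^j_\Lambda(Y,\widetilde N)=0.$$
Therefore some $c\in S_{\p''}$ kills $\Ext^j_\Lambda(Y,N)$. The exact sequence of bimodules $0\rightarrow N\xrightarrow{c}N\rightarrow N/Nc\rightarrow0$ now embeds $\Ext^j_\Lambda(Y,N)$ in $\Ext^j_\Lambda(Y,N/Nc)$. As $\dim N/Nc<\dim N$, this contradicts minimality.
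\end{proof}

For an ordinal $\alpha$, let $\N_\alpha$ be the thick subcategory of $\Dsg(\Lambda)$ generated by the modules of dimension less than $\alpha$. We regard each $c\in S_\p$ as an endomorphism of the $\Lambda$-module $\Lambda/\p$. The next lemma will give (G2). It is not formal, since $c$ need not lift to the center of $\Lambda$.

\begin{lem}\label{lem:key}
Let $\p$ be prime, $B=\Lambda/\p$ and $\alpha=\dim B$. For each morphism $f\colon X\rightarrow B$ in $\Dsg(\Lambda)$ with $X\in\N_\alpha$, there is $c\in S_\p$ with $cf=0$.
\end{lem}

\begin{proof}
The objects $X$ such that $\Hom_{\Dsg(\Lambda)}(X,\Sigma^n(B))$ is torsion for every $n$ form a thick subcategory. So it suffices to treat a module $Y$ with $\dim Y<\alpha$.

Let $F$ and $G$ be resolutions of $Y$ and $B$ by finitely generated projective $\Lambda$-modules. Put $F^*=\Hom_\Lambda(F,\Lambda)$, and let $G_i\subseteq G$ be the brutal truncation in degrees $\geq-i$. Each morphism from a perfect complex to $G$ factors through some $G_i$. Hence
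$$\Hom_{\Dsg(\Lambda)}(Y,\Sigma^n(B))=\varinjlim_i\Hom_{\Db(\Lambda\md)}(Y,\Sigma^n(G/G_i)).$$
Since $\Hom_\Lambda(F,G_i)=F^*\otimes_\Lambda G_i$, passing to the limit gives the usual exact sequence of stable cohomology (compare \cite[Section~1]{AV})
$$\Ext^n_\Lambda(Y,B)\longrightarrow\Hom_{\Dsg(\Lambda)}(Y,\Sigma^n(B))\longrightarrow H^{n+1}(F^*\otimes_\Lambda G).$$
It is compatible with endomorphisms of $B$. The first term is torsion by Lemma~\ref{lem:tor}.

By Lemma~\ref{lem:ext}, each $H^l(F^*)=\Ext^l_\Lambda(Y,\Lambda)$ has dimension less than $\alpha$. By Lemma~\ref{lem:tor} for right modules, all the groups $\Tor^\Lambda_i(H^l(F^*),B)$ are torsion. By induction on $j$, the cohomology of $(\tau_{\leq j}F^*)\otimes_\Lambda G$ is torsion, where $\tau_{\leq j}$ is the good truncation. As $F^*$ is the union of these truncations, the third term is torsion too. Hence so is the middle one.
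\end{proof}

\begin{thm}\label{thm:PI}
Let $\Lambda$ be a noetherian PI ring with $\Dsg(\Lambda)\neq0$. There is a finite set $\Phi$ of prime ideals such that $M=\bigoplus_{\q\in\Phi}\Lambda/\q$ is generically $1$-periodic in $\Dsg(\Lambda)$. Consequently,
$$\Hom_{\Dsg(\Lambda)}(M,\Sigma^n(M))\neq0\quad\mbox{for every integer }n.$$
\end{thm}

\begin{proof}
Put $\T=\Dsg(\Lambda)$. Call a prime $\p$ \emph{regular} if some $c\in S_\p$ is zero as an endomorphism of $\Lambda/\p$ in $\T$, and \emph{singular} otherwise. In the regular case, $\Lambda/\p$ is a summand in $\T$ of the cokernel of $c$, which has smaller dimension. Lemma~\ref{lem:dev} therefore implies the following.
\begin{enumerate}
\item[$(\dagger)$] If a subcategory of a Verdier quotient of $\T$ is closed under extensions and summands, and contains $0$ and all $\Lambda/\q$ with $\q$ singular, then it contains every module in $\Lambda\md$.
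\end{enumerate}
In particular, singular primes exist.

Let $\Phi$ be any nonempty finite set of singular primes $\q$ with the same dimension $\dim\Lambda/\q=\alpha$, and let $M$ be the corresponding direct sum. By Lemma~\ref{lem:key}, the pair $(M,\N_\alpha)$ satisfies (G2), with $s$ a diagonal endomorphism. It satisfies (G1) as well: if $\Lambda/\q\in\N_\alpha$, the same lemma applied to the identity makes $\q$ regular. It remains to choose $\Phi$ so that (G3) holds.

The intersection of all singular primes is a semiprime ideal. Write it as $\p_1\cap\dots\cap\p_e$ with pairwise incomparable primes $\p_i$. Every singular prime contains some $\p_i$.

\emph{Case 1: all the $\p_i$ are singular.} Let $\alpha$ be the largest of the ordinals $\dim\Lambda/\p_i$, and let $\Phi$ consist of those $\p_i$ that attain it. For a singular prime $\q\notin\Phi$ we have $\dim\Lambda/\q<\alpha$, so $\Lambda/\q$ vanishes in $\T/\N_\alpha$. By $(\dagger)$, the subcategory $\langle M\rangle_{\T/\N_\alpha}$ contains every module. In particular, it contains $\Omega(M)\simeq\Sigma^{-1}(M)$.

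\emph{Case 2: one of them, say $\p=\p_1$, is regular.} Put $B=\Lambda/\p$. Choose $c\in S_\p$ which is zero on $B$ in $\T$ and satisfies (P2). There is a singular prime $\q\supseteq\p$ with $c\notin\q/\p$. Otherwise, denoting by $\mathfrak c$ the preimage of $cB$ in $\Lambda$, the product $\mathfrak c\p_2\cdots\p_e$ would lie in every singular prime and hence in $\p$, which is impossible. We take $\Phi=\{\q\}$. Put $\mathfrak b=\q/\p$, so that $M=B/\mathfrak b$.

By (P2), there are central elements $x_1,\dots,x_r$ of $B$ in $\mathfrak b$ generating $\mathfrak b[c^{-1}]$. Lemma~\ref{lem:central} gives $I=(x_1^{n_1},\dots,x_r^{n_r})$ such that $\pi\colon B/I\rightarrow M$ factors in $\Db(B\md)$ through a perfect complex. The objects of $\Db(B\md)$ on which multiplication by $c$ becomes nilpotent in $\T$ form a thick subcategory containing $B$. Hence $c^m\pi=0$ in $\T$ for some $m$.

Let $I'=B\cap I[c^{-1}]$. This ideal lies in $\mathfrak b$ and contains a power of $\mathfrak b$, and $c^lI'\subseteq I$ for some $l$. If $\pi'\colon B/I'\rightarrow M$ is the projection, then $c^l\pi'$ factors through $\pi$. So $c^{m+l}\pi'=0$ in $\T$. The image of $c$ in $\Lambda/\q$ lies in $S_\q$, so $c$ is invertible on $M$ in $\T/\N_\alpha$. Therefore $\pi'=0$ in $\T/\N_\alpha$, and there $\Sigma^{-1}(M)$ is a summand of $\mathfrak b/I'$. The latter has a finite filtration by finitely generated $\Lambda/\q$-modules, each of which lies in $\langle M\rangle_{\T/\N_\alpha}$ by (\ref{equ:gen}).

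This proves (G3) in both cases. The last assertion follows from Theorem~\ref{thm:gp}.
\end{proof}

\section{A realization theorem}

Let $k$ be any field and $\Gamma$ a nonzero finite dimensional $\mathbb Z$-graded $k$-algebra. Denote by $\Gamma\gr$ the category of finitely generated graded modules. Unadorned tensor products are over $k$. Recall that a noetherian ring is \emph{fully bounded} if, in each prime factor ring, every essential one-sided ideal contains a nonzero ideal.

\begin{thm}\label{thm:real}
The following statements hold.
\begin{enumerate}
\item[(a)] There is a $k$-algebra $\Lambda$, which is a simple noetherian domain of Krull dimension one, with a $k$-linear triangle equivalence $\Dsg(\Lambda)\simeq\Dsg(\Gamma\gr)$.
\item[(b)] There are a division $k$-algebra $K$ and a fully bounded noetherian domain $\Lambda$ of Krull dimension one with $\Dsg(\Lambda)\simeq\Dsg((K\otimes\Gamma)\gr)$.
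\end{enumerate}
\end{thm}

We first replace $\Gamma$ by an order $\OO$ with infinitely many idempotents. We then construct a domain with the same modules of finite length as $\OO$.

\subsection{Objects of finite length}

Let $\A$ be an abelian category with enough projectives, and let $\A_0$ be the subcategory of objects of finite length. Consider the following condition.
\begin{enumerate}
\item[$(*)$] Each object $M$ has a projective subobject $L$ with $M/L\in\A_0$, and no projective object has a nonzero subobject in $\A_0$.
\end{enumerate}
Let $\mathcal P_0$ consist of those $X\in\Db(\A_0)$ such that, for all large $n$, the functor $\Hom_{\Db(\A_0)}(X,\Sigma^n(-))$ vanishes on $\A_0$.

\begin{lem}\label{lem:fl}
Assume $(*)$. Then $\Db(\A_0)\rightarrow\Db(\A)$ is fully faithful, and $\mathcal P_0$ consists of the objects which become perfect. The induced functor $\Db(\A_0)/\mathcal P_0\rightarrow\Dsg(\A)$ is an equivalence. In particular, $\Dsg(\A)$ depends only on $\A_0$.
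\end{lem}

\begin{proof}
If $T\subseteq M$ with $T\in\A_0$, and $L$ is as in $(*)$, then $T\rightarrow M/L$ is a monomorphism into an object of $\A_0$. This is the standard criterion for full faithfulness \cite[Theorem~13.2.8]{KS}.

Objects which become perfect clearly lie in $\mathcal P_0$. Conversely, let $X\in\mathcal P_0$, and take $u\colon X\rightarrow\Sigma^n(M)$ with perfect cone, $M\in\A$ and $n$ large. Its composite with $\Sigma^n(M)\rightarrow\Sigma^n(M/L)$ is zero, so $u$ factors through $\Sigma^n(L)$. Thus $u$ is both invertible and zero in $\Dsg(\A)$, and $X$ is perfect.

Let $f\colon G\rightarrow X$ be a chain map from a bounded complex of projectives to a bounded complex over $\A_0$. By descending induction on $n$, choose projective subobjects $L^n\subseteq{\rm Ker}\,f^n\cap d^{-1}(L^{n+1})$ with $G^n/L^n\in\A_0$. Then $f$ factors through $G/L$, which lies in $\mathcal P_0$. So every morphism from a perfect complex to $X$ factors through $\mathcal P_0$, and the induced functor on quotients is fully faithful \cite[Proposition~10.2.6]{KS}. It is dense because $M\simeq M/L$ in $\Dsg(\A)$.
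\end{proof}

\subsection{The order}

Modules $X$ over a ring $R$ without identity are assumed to satisfy $RX=X$. Let $C=\bigoplus_{i,j\in\mathbb Z}e_iCe_j$ be the covering of $\Gamma$, with $e_iCe_j=\Gamma_{i-j}$ and matrix multiplication. For $v\in\mathbb Z$, the module $V_v=Ce_v$ is finite dimensional. Each element of $C$ kills almost all $V_v$, and only $0$ kills them all. Letting $C$ act as zero on $k$, we embed $C$ in $\bigoplus_v\End_k(V_v\oplus k)[t]$. Inside this ring, put
$$I_0=\bigoplus_{v\in\mathbb Z}\begin{pmatrix}t\,\End_k(V_v)[t]&V_v[t]\\ t\,V_v^*[t]&k[t]\end{pmatrix},\qquad\OO_0=C\oplus I_0,$$
where $V_v^*$ is the $k$-dual. Then $\OO_0$ is a $k[t]$-subalgebra. Let $f_v$ be the idempotent in the lower right corner of the $v$-th block. The $f_v$ generate the ideal $I_0$. The $e_i$ and the $f_v$ together are orthogonal idempotents whose finite sums $e$ are local units of $\OO_0$. Both $\OO_0e$ and $e\OO_0$ are free of finite rank over $k[t]$.

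For a division $k$-algebra $D$, put $\OO=D[[t]]\otimes_{k[t]}\OO_0$ and $I=D[[t]]\otimes_{k[t]}I_0$. Then
$$\OO/I=C_D:=D\otimes C,\qquad\OO[t^{-1}]=\bigoplus_vD((t))\otimes\End_k(V_v\oplus k),$$
and $C_D\md=(D\otimes\Gamma)\gr$. A finitely generated $\OO$-module is finitely generated over $D[[t]]$. It has finite length if and only if it is killed by a power of $t$.

The next lemma is in the spirit of the singular equivalences induced by homological epimorphisms in \cite{Chen}.

\begin{lem}\label{lem:order}
The category $\OO\md$ satisfies $(*)$, and $\Dsg(\OO\md)\simeq\Dsg(C_D\md)$.
\end{lem}

\begin{proof}
Projective modules have no $t$-torsion. For $M\in\OO\md$, we have $M[t^{-1}]\simeq L[t^{-1}]$, where $L$ is a finite direct sum of modules $\OO f_v$. Clearing denominators embeds $L$ in $M$ with cokernel of finite length. This proves $(*)$.

The matrix description gives exact sequences
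\begin{gather}
0\longrightarrow Ie_i\longrightarrow\OO e_i\longrightarrow C_De_i\longrightarrow0,\qquad Ie_i\simeq\bigoplus_v(\OO f_v)^{\dim_ke_iV_v},\label{equ:e}\\
0\longrightarrow D\otimes V_v\longrightarrow\OO f_v/t\OO f_v\longrightarrow T_v\longrightarrow0,\label{equ:f}
\end{gather}
where the direct sum is finite and $T_v$ is one dimensional over $D$. A simple $\OO$-module is either killed by all the $f_v$, and so is a $C_D$-module, or is one of the $T_v$.

For a $C_D$-module $Y$, we have $\Hom_\OO(\OO f_v,Y)=0$. By (\ref{equ:e}), $\Ext^n_\OO(C_De_i,Y)=0$ for $n>0$. Hence $\Db(C_D\md)\rightarrow\Db(\OO\md)$ is fully faithful. Its image is right orthogonal to the thick subcategory $\mathcal U$ generated by the $\OO f_v$, so $\Db(C_D\md)\rightarrow\Db(\OO\md)/\mathcal U$ is also fully faithful. The essential image of this functor contains all simple modules by (\ref{equ:f}), and hence all modules by the first paragraph. So it is an equivalence. By (\ref{equ:e}), it identifies $C_De_i$ with $\OO e_i$. Factoring out these objects gives the assertion.
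\end{proof}

\subsection{The domain}

We obtain $\Lambda$ by intersecting a division ring with a ring built from power series. This is modelled on the classical commutative intersection constructions surveyed in \cite{HRW}. Earlier noetherian rings with prescribed behaviour at infinitely many places appear in \cite{Hoc, SW}.

Fix a set $J$ of cardinality $\max(|k|,\aleph_0)$. We include a proof of the following known fact.

\begin{lem}\label{lem:trans}
There is a family $(\mu_j)_{j\in J}$ in $k[[t]]$ which is algebraically independent over $k(t)$.
\end{lem}

\begin{proof}
For countable $k$, this holds because $k[[t]]$ is uncountable. Otherwise, index a transcendence basis of $k$ over its prime field as $(s_{j,n})_{j\in J,\,n\geq0}$, and put $\mu_j=\sum_ns_{j,n}t^n$. A polynomial relation over $k[t]$ has its coefficients in $k_1[t]$, where, for some $N$, the field $k_1$ is the algebraic closure in $k$ of the subfield generated by the $s_{j,n}$ with $n<N$. Then the series $\sum_{n\geq0}s_{j,N+n}t^n$ satisfy a nonzero polynomial over $k_1[t]$, which we may take not divisible by $t$. Setting $t=0$ contradicts the independence of the $s_{j,N}$ over $k_1$.
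\end{proof}

Let $K$ be the free skew field over $k$ on variables $(y_j)_{j\in J}$. It is a division ring of cardinality $|J|$ generated by the free algebra $k\langle y_j\rangle$. We use Cohn's theorem that it is a universal localization \cite[Section~7.5]{Cohn}: \emph{an algebra homomorphism defined on $k\langle y_j\rangle$ extends uniquely to $K$, provided that it inverts every square matrix over $k\langle y_j\rangle$ which is invertible over $K$.}

We treat the two parts of Theorem~\ref{thm:real} together, with the following data.
\begin{enumerate}
\item[(a)] Let $D=k$. Fix a nonzero $k$-linear map $\theta\colon K\rightarrow k$, and let $W=K\otimes K$ with product $(a\otimes b)(a'\otimes b')=\theta(ba')\,a\otimes b'$. Put $F=W\otimes\OO$.
\item[(b)] Let $D=W=K$, and put $F=\OO$.
\end{enumerate}
In case (a), the pairing $\theta(ba)$ is nondegenerate on both sides. So $W$ is a ring of finite rank operators on the $k$-space $K$, and is a directed union of matrix algebras $\eta W\eta$ over $k$, with $\eta$ idempotent. By Morita theory, $X\mapsto K\otimes X$ is an equivalence from $\OO$-modules to $F$-modules. The same holds for right modules.

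In both cases $F$ is a $k[[t]]$-algebra without identity, containing $F_0=W\otimes\OO_0$. Put $F'=F[t^{-1}]$ and $F_0'=F_0[t^{-1}]$. Then $F=F_0+t^NF$ for all $N\geq1$, and $F'=F_0'+F$. A \emph{standard idempotent} is an element $\varepsilon=\eta\otimes e$, where $\eta\in W$ is idempotent and $e$ is a finite sum of distinct $e_i$ and $f_v$. Each finite subset of $F'$ lies in some $\varepsilon F'\varepsilon$. The $F$-modules $F\varepsilon/t^NF\varepsilon$ and $\varepsilon F/t^N\varepsilon F$ have finite length.

The rings $F_0,F_0',F,F'$ are naturally $K$-bimodules, compatibly with their products. So we can form the $k$-algebras with identity
$$E=K\oplus F\ \subseteq\ E'=K\oplus F',$$
in which $K$ is a subalgebra and the second summand is an ideal.

\begin{lem}\label{lem:dense}
There is a division subalgebra $Q\subseteq E'$ such that $Q+E=E'$, and such that $\Lambda=Q\cap E$ has the following property: for each $f\in F$, standard idempotent $\varepsilon$ and $N\geq1$, there is a nonzero $x\in\Lambda$ with
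\begin{align}\label{equ:dense}
(x-f)\varepsilon\in t^NF\quad\mbox{and}\quad\varepsilon(x-f)\in t^NF.
\end{align}
\end{lem}

\begin{proof}
Index by $J$ all triples $(\varepsilon,f,N)$ with $\varepsilon$ standard, $f\in\varepsilon F_0'\varepsilon$ and $N\geq1$. For the $j$-th triple, put
$$b_j=f+(1-\varepsilon)y_j(1-\varepsilon)-y_j\in F_0'.$$
Put $\lambda_j=1+t^{m_j}\mu_j$, where $\mu_j$ is as in Lemma~\ref{lem:trans} and $m_j\geq1$ is so large that $t^{m_j}b_j\in t^NF$. Define $\varphi\colon k\langle y_j\rangle\rightarrow E'$ by $\varphi(y_j)=y_j+\lambda_jb_j$. Then
\begin{align}\label{equ:phi}
\varphi(y_j)\in f+(1-\varepsilon)y_j(1-\varepsilon)+t^NF.
\end{align}

We claim that $\varphi$ extends to $K$. Let $A$ be a square matrix over the free algebra which is invertible over $K$. Substitute $y_j+z_jb_j$ for each of the finitely many $y_j$ occurring in $A$, where the $z_j$ are central indeterminates. The result is $A(1+Y(z))$, where $Y(z)$ is a matrix over $F_0'[z]$ with $Y(0)=0$. Moreover, $\varphi(A)=A(1+Y(\lambda))$. The coefficients of $Y$ lie in a subring of $F_0'$ which is a finite product of matrix rings over $D[t^{\pm1}]$, and $F'$ contains the corresponding product over $D((t))$. So it suffices to prove that a square matrix $Z(z)$ over $R=D[t^{\pm1}][z]$ with $Z(0)=1$ becomes invertible over $D((t))$ at $z=\lambda$.

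The ring $R$ is a noetherian domain, so it has an Ore division ring of fractions. By considering terms of lowest degree in $z$, we see that $Z(z)$ kills no nonzero column over $R$. Hence it is invertible over that division ring. The evaluation
$$R=D\otimes k[t^{\pm1}][z]\longrightarrow D\otimes k((t))\subseteq D((t)),\qquad z_j\mapsto\lambda_j,$$
is injective, since the $\lambda_j$ are algebraically independent over $k(t)$. So it extends to the division ring of fractions, and $Z(\lambda)$ is invertible. This proves the claim.

Put $Q=\varphi(K)$. By (\ref{equ:phi}), $Q+E$ contains $F_0'$, and so equals $E'$. To obtain (\ref{equ:dense}), we may enlarge $\varepsilon$ and change $f$ modulo $t^NF$, so that $f\in\varepsilon F_0\varepsilon$. The element $x=\varphi(y_j)$ for the triple $(\varepsilon,f,N)$ then lies in $\Lambda$ and is as required.
\end{proof}

Each $F$-module is an $E$-module by the rule $am=(a\varepsilon)m$, where $\varepsilon m=m$. Hence it is a module over the domain $\Lambda=Q\cap E$.

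\begin{prop}\label{prop:domain}
The domain $\Lambda$ is noetherian of Krull dimension one, and $\Lambda\md$ satisfies $(*)$. Restriction is an equivalence from the $F$-modules of finite length to the $\Lambda$-modules of finite length. The same statements hold for right modules.
\end{prop}

\begin{proof}
An $F$-module $X$ of finite length is killed by a power of $t$, and any finite subset of $X$ is fixed by a standard idempotent. By (\ref{equ:dense}), each $f\in F$ acts on this subset as some element of $\Lambda$ does. So the $\Lambda$-submodules of $X$ are exactly its $F$-submodules. Applying this to graphs of maps, we see that restriction is fully faithful. It preserves length, and its essential image is closed under finite sums and quotients.

Let $0\neq a\in\Lambda$. Then $a$ is invertible in $Q$, so $Q\cap Ea=\Lambda a$ and $Q+Ea=E'a=E'$. The second equality gives $E=\Lambda+Ea$. Therefore
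$$\Lambda/\Lambda a\simeq E/Ea.$$
Write $a^{-1}=u+g$ with $u\in K$ and $g\in F'$. Choose a standard $\varepsilon$ with $\varepsilon g=g$, and $N$ with $t^Ng\in F$. Then $(1-\varepsilon)a^{-1}$ and $(t^N\varepsilon)a^{-1}$ lie in $E$. So $Ea$ contains $1-\varepsilon$ and $t^N\varepsilon$, and $E/Ea$ is a quotient of $F\varepsilon/t^NF\varepsilon$. Thus $\Lambda/\Lambda a$ is the restriction of an $F$-module of finite length.

It follows that each nonzero left ideal has finite colength, so $\Lambda$ is left noetherian. By (\ref{equ:dense}), $\Lambda$ maps onto all the modules $F\varepsilon/t^NF\varepsilon$, whose lengths are unbounded. So $\Lambda$ has infinite length, and its Krull dimension is one. Every $\Lambda$-module of finite length is therefore a quotient of a finite sum of modules $\Lambda/\Lambda a$ with $a\neq0$. This proves the equivalence.

A nonzero element of a projective module generates a copy of $\Lambda$. In any $M\in\Lambda\md$, a maximal linearly independent subset of a finite generating set spans a free submodule $L$. The quotient $M/L$ is generated by elements with nonzero annihilators, so it has finite length. This proves $(*)$. The whole argument is left-right symmetric.
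\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Proposition~\ref{prop:domain}, the rings $\Lambda$ and $\OO$ have equivalent categories of modules of finite length. Lemmas~\ref{lem:fl} and~\ref{lem:order} give $k$-linear triangle equivalences
$$\Dsg(\Lambda)\simeq\Dsg(\OO\md)\simeq\Dsg((D\otimes\Gamma)\gr).$$

In case (a), each simple $\Lambda$-module has the form $K\otimes T$, with $T$ nonzero and finite dimensional over $k$. Write a nonzero $a\in\Lambda$ as $u+g$ with $u\in K$ and $g\in F$. The projection $E'\rightarrow K$ is injective on the division ring $Q$, so $u\neq0$. Now $u$ acts bijectively on the infinite dimensional space $K\otimes T$, while $g$ acts with finite rank. Hence $a$ does not kill $K\otimes T$. All simple modules are thus faithful, and $\Lambda$ is simple.

In case (b), each $\Lambda/\Lambda a$ with $a\neq0$ is a quotient of some $F\varepsilon/t^NF\varepsilon$. Since $F\varepsilon$ is finitely generated over $K[[t]]$, some standard idempotent $\varepsilon'$ acts on it as the identity. By Lemma~\ref{lem:dense}, there is a nonzero $x\in\Lambda$ with $x\varepsilon'\in t^NF$. It kills $\Lambda/\Lambda a$, so $\Lambda a$ contains a nonzero ideal. The same holds on the right, and the proper prime factor rings are simple artinian. So $\Lambda$ is fully bounded.
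\end{proof}

\begin{prop}\label{prop:Gor}
In case {\rm (a)}, if $\Gamma$ is selfinjective, then $\Lambda$ is Iwanaga-Gorenstein: its injective dimension is at most $3$ on each side.
\end{prop}

\begin{proof}
Here the projective and the injective objects of $C\md$ coincide. We claim that $\Ext^n_\OO(T,P)=0$ for $n\geq3$, whenever $T$ is simple and $P\in\OO\md$ is projective. By (\ref{equ:e}) and (\ref{equ:f}), each $T_v$ has projective dimension at most $2$. So we may assume that $T$ is a $C$-module.

The $\OO$-module $L_v=t^{-1}V_v[[t]]\oplus k[[t]]$ contains $\OO f_v$ with quotient $V_v$. The restriction $\Hom_\OO(\OO e_i,L_v)\rightarrow\Hom_\OO(Ie_i,L_v)$ is bijective, since $e_iL_v=t^{-1}e_iV_v[[t]]$ is the $k[[t]]$-dual of $f_v\OO e_i=t(e_iV_v)^*[[t]]$. Hence $\Ext^*_\OO(Ce_i,L_v)=0$, and $\Ext^*_\OO(T,L_v)=0$ by dimension shifting over $C$. So $\Ext^n_\OO(T,\OO f_v)\simeq\Ext^{n-1}_C(T,V_v)=0$ for $n\geq2$. As $\Ext^n_\OO(T,Ce_i)=0$ for $n\geq1$, the claim follows from (\ref{equ:e}).

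Consequently, $\Ext^n_\OO(T,X)=0$ for $n\geq3$ if $T$ has finite length and $X\in\OO\md$ has finite projective dimension. By Lemma~\ref{lem:fl} and Proposition~\ref{prop:domain}, we get $\Ext^n_\Lambda(T,\Lambda/\Lambda a)=0$ for $n\geq3$, $a\neq0$ and $T$ of finite length. The Ore quotient ring ${\rm Frac}(\Lambda)$ is an injective $\Lambda$-module, and ${\rm Frac}(\Lambda)/\Lambda$ is the directed union of the modules $\Lambda a^{-1}/\Lambda\simeq\Lambda/\Lambda a$. Hence $\Ext^4_\Lambda(T,\Lambda)=0$. Every cyclic module is free or of finite length, so Baer's criterion gives the bound on the left.

Transposition and conjugation by ${\rm diag}(t,1)$ identify $\OO^{\rm op}$ with the order built from $C^{\rm op}$ and the modules $V_v^*$. These are again projective and injective, so the same proof applies on the right.
\end{proof}

\begin{cor}\label{cor:real}
Let $A$ be a nonzero finite dimensional $k$-algebra of finite global dimension. There is a simple Iwanaga-Gorenstein noetherian domain $\Lambda$ of Krull dimension one with
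$$\Dsg(\Lambda)\simeq\Db(A\md).$$
In particular, $\Dsg(\Lambda)$ has a nonzero tilting object, and for all objects $X$ and $Y$ we have $\Hom_{\Dsg(\Lambda)}(X,\Sigma^n(Y))=0$ for all but finitely many $n$.
\end{cor}

\begin{proof}
Let $\Gamma=A\oplus A^*$ be the trivial extension, with $A^*$ in degree one. It is selfinjective, so $\Dsg(\Gamma\gr)$ is the stable category of $\Gamma\gr$. By Happel's theorem \cite[Theorem~II.4.9]{Hap}, the latter is equivalent to $\Db(A\md)$. Now apply Theorem~\ref{thm:real}(a) and Proposition~\ref{prop:Gor}.
\end{proof}

\begin{rem}
For $\Gamma=k[x]/(x^2)$ with $x$ in degree one, Theorem~\ref{thm:real}(b) gives a fully bounded noetherian domain with $\Dsg(\Lambda)\simeq\Db(K\md)$. So in Corollary~\ref{cor:silt} and Theorem~\ref{thm:PI}, the hypothesis `PI' cannot be weakened to `fully bounded'.

We do not know whether a module satisfying (\ref{equ:nv}) exists whenever $\Dsg(\Lambda)\neq0$ and $\Lambda$ is a semilocal noetherian ring, or a PI ring which is only left noetherian.
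\end{rem}

\end{document}
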